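\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}
\title{Lines, flags and deformations of smooth projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that every smooth projective plane has a diffeomorphism to its classical model which takes a prescribed line to a classical line. In particular, no exotic sphere occurs as a line. The flag space is diffeomorphic to the classical one for planes of dimension at most $8$, and homeomorphic to it for planes of dimension $16$. Every smooth $4$-dimensional projective plane, regular or not, deforms continuously through smooth projective planes into $\CP^2$.
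\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A smooth projective plane is made of several manifolds: the space of points, the space of lines, the individual lines, and the space of flags. McKay \cite{McKay} in dimension $4$, and Kramer \& Stolz \cite{KS} in dimensions $8$ and $16$, showed that the first two are diffeomorphic to their classical counterparts. Their diffeomorphisms in dimensions $8$ and $16$ take no account of the lines, which could a priori be exotic $4$-spheres or $8$-spheres. Without any regularity hypothesis, this article
\begin{enumerate}
\item proves in every dimension that the diffeomorphism to the classical plane can be chosen to take any given line to a classical line, so that lines are standard spheres (theorem~\ref{thm:line})
\item proves, as the main step, that the exotic $8$-sphere is not the fiber of any smooth bundle over $S^8$ having a section of odd self-intersection (theorem~\ref{thm:bundle})
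\item identifies the flag space up to diffeomorphism for planes of dimension at most $8$, and up to homeomorphism for planes of dimension $16$ (theorem~\ref{thm:flag})
\item deforms every smooth $4$-dimensional plane into $\CP^2$, moving all of its lines at once through smooth projective planes on the same manifold (theorem~\ref{thm:deform}).
\end{enumerate}
One would like to know that every smooth projective plane deforms smoothly into a classical one. We do not prove this. Remarks~\ref{rem:flag} and~\ref{rem:deform} say what is missing.

\section{Definitions and notation}
\begin{definition}
A projective plane with points $P$, lines $\Lambda$ and flags $F\subset P\times\Lambda$ is \emph{smooth} if $P$ and $\Lambda$ are closed $C^\infty$ manifolds, $F$ is a smooth submanifold, and the joining map $p,q\mapsto pq$ and the intersection map $\lambda,\mu\mapsto\lambda\mu$ are smooth on pairs of distinct elements.
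\end{definition}
We always assume that $\dim P>0$. Write $\bar\lambda\subset P$ for the set of points on $\lambda$, also called a line, and $\bar p\subset\Lambda$ for the \emph{pencil} of lines through $p$. The following facts can be found in \cite{BI,McKay,CPP}.

We have $\dim P=\dim\Lambda=2n$ with $n=1,2,4$ or $8$. The projections $\pi_P:F\to P$ and $\pi_\Lambda:F\to\Lambda$ are smooth fiber bundles. Lines and pencils are smooth submanifolds homeomorphic to $S^n$, and perspectivities make them all diffeomorphic to one another. Distinct lines meet transversely, as do distinct pencils. The complement of a line is a product of two punctured lines, so it is contractible. For $n\ge2$, a line generates $H_n(P)=\Z$.

The \emph{blowup}
\[
\operatorname{Bl}_pP=\{(x,\lambda)\in F\mid\lambda\in\bar p\}
\]
is a smooth bundle over $\bar p$ whose fibers are the lines through $p$. Its projection to $P$ is a diffeomorphism over $P\setminus p$. The plane is \emph{regular} if the line tangent to a nonzero vector depends smoothly on that vector. The \emph{model} $(P_\K,\Lambda_\K,F_\K)$ is whichever of $\RP^2,\CP^2,\HP^2,\OP^2$ has dimension $2n$.

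For a vector bundle $\xi$, write $D(\xi)$, $S(\xi)$ and $S^\xi$ for its disk bundle, its sphere bundle and its fiberwise one point compactification. We round corners without comment.

\section{State of the art}
\begin{theorem}[Salzmann \cite{CPP}, Kramer \cite{Kramer}, McKay \cite{McKay}, Kramer \& Stolz \cite{KS}]\label{thm:points}
The point space of a smooth projective plane is diffeomorphic to that of its model.
\end{theorem}
In dimension $4$, McKay's proof uses the \emph{Radon transform} $\check\eta=\pi_{P*}\pi_\Lambda^*\eta$ of a $4$-form $\eta$ on $\Lambda$. This is a closed $2$-form on $P$.
\begin{theorem}[McKay \cite{McKay}, using Gromov \cite{Gromov} and McDuff \cite{McDuff}]\label{thm:radon}
In dimension $4$, the Radon transform of a volume form is a symplectic form for which all lines are symplectic. After rescaling it, there is a symplectomorphism to $\CP^2$ with the Fubini--Study form, which takes a given line to $\CP^1$.
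\end{theorem}
The topology of the flag space of planes of dimension at most $4$ was studied by Breitsprecher and Buchanan; see \cite{CPP}. In dimensions $8$ and $16$ the cohomology ring of $F$ is known. We know of no earlier determination in those dimensions of the homeomorphism type of $F$, or of the smooth type of a line.

Hsu \cite{Hsu} deformed $2$-dimensional planes into $\RP^2$ by curve shortening. McKay \cite{McKay} deformed \emph{regular} $4$-dimensional planes into $\CP^2$. For an irregular one, he approximated the differential system of tangent planes to lines by the systems of regular planes, and left open the convergence of the lines themselves.

\section{Morse functions on pencils}
\begin{lemma}\label{lem:morse}
Every pencil carries a Morse function with exactly two critical points. If $n\le4$, lines are diffeomorphic to $S^n$.
\end{lemma}
\begin{proof}
Take a Riemannian metric on $P$ which is flat near $p$, and use Euclidean coordinates with $p$ as origin. The lines form a compact smooth family, so they have a common tubular radius. Fix a point $q\ne p$ much closer to $p$ than that radius. Each $\lambda\in\bar p$ then has a unique point $x(\lambda)$ nearest to $q$, depending smoothly on $\lambda$. Let
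\[
f(\lambda)=|q-x(\lambda)|^2 ,
\]
and let $s(\lambda)$ be the orthogonal projection of the vector $q$ to $T_p\bar\lambda$. Then $x(\lambda)=p$ just when $s(\lambda)=0$. By Sard's theorem we can choose $q$ so that $s$, as a section of the vector bundle with fibers $T_p\bar\lambda$, is transverse to zero. It has at most one zero, because the tangent spaces of two distinct lines span $T_pP$.

Consider the function $|q-x|^2$ on the blowup. At $(x(\lambda),\lambda)$ its differential vanishes along the fiber, so it equals the pullback of $df$. If $x(\lambda)$ is neither $p$ nor $q$, this differential is nonzero, since the blowup maps diffeomorphically to $P$ near that point. So the only possible critical points of $f$ are its minimum $pq$ and the zero of $s$. The latter must therefore exist, and be the maximum.

Near the minimum, $\lambda$ is the line joining $p$ to $x(\lambda)$. Joining is Lipschitz near $(p,q)$, so $f(\lambda)\ge c\operatorname{dist}(\lambda,pq)^2$ for some $c>0$. For the maximum, leave $p$ along the geodesic of $\bar\lambda$ with velocity $s(\lambda)$, for a fixed small time $u$. This gives
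\[
f(\lambda)\le|q|^2-2u|s(\lambda)|^2+O\left(u^2|s(\lambda)|^2\right)\le|q|^2-u|s(\lambda)|^2 .
\]
So both critical points are nondegenerate.

The pencil is therefore a union of two standard disks, glued by a diffeomorphism of $S^{n-1}$. For $n\le4$ every such diffeomorphism extends over the disk. The case $n=4$ is Cerf's theorem \cite{Cerf}.
\end{proof}
For $n=8$ the lemma decides nothing. The group of homotopy $8$-spheres is $\Theta_8=\Z/2$ \cite{KM}, and the exotic sphere is also a union of two disks. We will study instead the whole family of lines through a point.

\section{Disk bundles and the Whitehead space}
We recall the results we need from parameterized differential topology. The idea of obstructing families on exotic spheres by means of the Whitehead space goes back to Weiss \cite{Weiss}.

Let $G$ be the monoid of stable homotopy equivalences of spheres. A pair of vector bundles on $X$, with a stable fiber homotopy equivalence between them, has a class in $[X,G/O]$. Let $A(*)$ be Waldhausen's $K$-theory of a point, and let $\Wh$ be the smooth Whitehead space of a point, so that $QS^0\to A(*)\to\Wh$ is a fibration of infinite loop spaces. A fibration over $X$ with homotopy finite fibers has an Euler characteristic $X\to A(*)$. For a fibration by pointed even dimensional spheres this is, up to a constant, the classifying map followed by a universal map $BG\to A(*)$. That map extends to a map of fibration sequences \cite{Waldhausen}
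\begin{equation}\label{eq:hw}
\begin{array}{ccccc}
G/O&\longrightarrow&BO&\longrightarrow&BG\\
\downarrow&&\downarrow&&\downarrow\\
\Omega\Wh&\longrightarrow&QS^0&\longrightarrow&A(*),
\end{array}
\end{equation}
whose left arrow is the \emph{Hatcher--Waldhausen map}.

\begin{theorem}[Rognes \cite{Rognes2}; for odd primes \cite{Rognesp,BM}]\label{thm:rognes}
The group $\pi_9\Wh$ is isomorphic to $\Z\oplus\Z/2$. The Hatcher--Waldhausen map $\pi_8(G/O)\to\pi_9\Wh$ is an isomorphism at the prime $2$.
\end{theorem}
\begin{theorem}[Dwyer, Weiss \& Williams \cite{DWW}]\label{thm:dww}
The Euler characteristic of a smooth bundle of compact manifolds, perhaps with boundary, lifts to $QS^0$. It is therefore nullhomotopic in $\Wh$.
\end{theorem}

\begin{lemma}\label{lem:monodromy}
Let $\xi$ be a vector bundle of rank $8$ on $S^8$. Let $N\to S^8$ be a smooth bundle of compact manifolds, fiber homotopy equivalent to $S^\xi$. If a fiber homotopy equivalence $g:S^\xi\to S^\xi$ is induced by a fiberwise diffeomorphism of $N$, then its class in $\pi_8(G/O)$ vanishes.
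\end{lemma}
\begin{proof}
Stably, $g$ is an element $(\pm1,y)$ of $[S^8,G]=\{\pm1\}\times\pi_8G$. Its class in $\pi_8(G/O)$ is the image of $y$. The mapping torus of $g$ is a spherical fibration over $S^8\times S^1$. Its classifying map is obtained from that of a vector bundle (the case $y=0$) by adding $y\in\pi_9BG$ on the top cell. By \eqref{eq:hw}, the composite to $\Wh$ is the collapse $S^8\times S^1\to S^9$ followed by the image of $y$ in $\pi_9\Wh$.

This composite is null, by theorem~\ref{thm:dww} applied to the mapping torus of the diffeomorphism. The top cell of $S^8\times S^1$ splits off stably, so $y$ maps to zero in $\pi_9\Wh$. But $\pi_8G=\pi_8^s$ is a $2$-group. By \eqref{eq:hw} and theorem~\ref{thm:rognes}, $y$ maps to zero in $\pi_8(G/O)$.
\end{proof}

Let $C(M)$ be the group of \emph{concordances} of $M$, i.e.\ diffeomorphisms of $M\times I$ fixing $M\times0\cup\partial M\times I$. We use the standard homotopy equivalences
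\[
C(D^{m-1})\simeq C(S^{m-1}),\qquad O(m)\times C(S^{m-1})\simeq\Diff(D^m),
\]
given by extending by the identity and by letting concordances act on a collar. Multiplying by an interval stabilizes concordances, and the limit of the $C(D^m)$ is $\Omega^2\Wh$ \cite{WJR}.

An oriented smooth disk bundle $D\to S^8$ is thus classified by a vector bundle (its vertical tangent bundle along a section) and an element of $\pi_7C(D^{m-1})$. Write
\[
t(D)\in\pi_9\Wh
\]
for the stable class of the latter. It is unchanged by fiber products with linear disk bundles. Two disk bundles with the same fiber dimension, trivial vertical tangent bundles, and the same $t$ become isomorphic after multiplying by a large enough disk.

\begin{theorem}[Igusa \cite{Igusa}]\label{thm:igusa}
Higher Franz--Reidemeister torsion assigns a class $\tau(X)\in H^8(S^8,\R)$ to each smooth bundle $X\to S^8$ of compact oriented manifolds, with the following properties.
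\begin{enumerate}
\item For bundles glued along their vertical boundaries, $\tau(X\cup Y)=\tau(X)+\tau(Y)-\tau(X\cap Y)$.
\item If the fiber is closed and even dimensional, with vertical tangent bundle $T$, then $\tau(X)$ is a universal multiple of the fiber integral of $e(T)\operatorname{ch}_8(T)$. Here $\operatorname{ch}_8$ is the degree $8$ part of the Chern character of the complexification.
\item For disk bundles, $\tau(D)$ is the image of $t(D)$ under a nonzero homomorphism $\pi_9\Wh\to\R$.
\end{enumerate}
\end{theorem}

\section{Bundles of homotopy 8-spheres}
Throughout this section, $\pi:E\to S^8$ is a smooth bundle whose fiber $\Sigma$ is a homotopy $8$-sphere, and $s_1$ is a smooth section of odd self-intersection $e$. The complement of $s_1$ has contractible fibers, so there is a smooth section $s_2$ disjoint from $s_1$. Intersecting with $s_1$ shows that
\begin{equation}\label{eq:sections}
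[s_2]=[s_1]-e[\Sigma]\quad\text{in }\pi_8E=H_8(E).
\end{equation}
So $s_2$ has self-intersection $-e$.

Let $T$ be the vertical tangent bundle, and let $T_i=s_i^*T$. Homotopy spheres are stably parallelizable \cite{KM}, so $T_1$ and $T_2$ are stably isomorphic by \eqref{eq:sections}. An oriented bundle of rank $8$ on $S^8$ is determined by its stable class and its Euler number. So there is an orientation reversing isometry
\[
\alpha:T_1\to T_2 .
\]
Choose disjoint fiberwise tubular neighborhoods $D(T_i)$ of the two sections. Let $D_i$ be the closure of the complement of $D(T_i)$, so that
\[
E=D_1\cup D(T_1)=D_2\cup D(T_2).
\]
By the $h$-cobordism theorem, each $D_i$ is a smooth bundle of $8$-disks.

\begin{lemma}\label{lem:torsion}
The classes $t(D_1)$ and $t(D_2)$ have finite order and are equal.
\end{lemma}
\begin{proof}
Compare $E=D_i\cup D(T_i)$ with the linear sphere bundle $D(T_i)\cup D(T_i)$. On either one, $\operatorname{ch}_8$ of the vertical tangent bundle vanishes on the fiber, so it is the pullback of $\operatorname{ch}_8(T_i)$. Both fiber integrals in part (2) of theorem~\ref{thm:igusa} are therefore $2\operatorname{ch}_8(T_i)$. By part (1), $\tau(D_i)=\tau(D(T_i))=0$. By part (3) and theorem~\ref{thm:rognes}, both $t(D_i)$ lie in the torsion subgroup $\Z/2$. In particular they do not depend on orientations. It remains to show that one vanishes just when the other does.

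The intersection $W=D_1\cap D_2$ is a bundle of $h$-cobordisms from $S(T_2)$ to $S(T_1)$. Identify one fiber with $S^7\times I$, linearly at the end in $S(T_2)$. The clutching class of $W$ has the form $(a\times1)c$ with $a\in\pi_7O(8)$ and $c\in\pi_7C(S^7)$. We can take $c$ to be supported over a small disk $D^7\subset S^7$. Since $D_1=D(T_2)\cup W$, the class $t(D_1)$ is the stable class of $c$.

Let $c_1$ be the restriction of $c$ to $S^7\times1$, and write
\[
(a\times1)c=(ac_1\times1)\cdot(c_1\times1)^{-1}c .
\]
The first factor is the clutching class of the cylinder on $S(T_1)$. The second, turned upside down, is by definition the image $\bar c$ of $c$ under the canonical involution of $C(D^7)$. The identification of $S^7\times1$ with a unit sphere of $T_1$ may be an exotic diffeomorphism. However, it is isotopic to one which is linear on $D^7$, and $\bar c$ is supported over $D^7$. Since $D_2=D(T_1)\cup W$, it follows that $t(D_2)$ is the stable class of $\bar c$.

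The involution commutes with stabilization up to sign \cite[appendix I]{Hatcher}. So $c$ is stably trivial just when $\bar c$ is.
\end{proof}

For $q\in E$, collapsing the complement of a small disk about $q$ gives a homotopy equivalence $\kappa_q$ from the fiber through $q$ to $S^{T_q}$. Along the two sections, we get fiber homotopy equivalences $\kappa_i:E\to S^{T_i}$ collapsing $D_i$.

\begin{lemma}\label{lem:vanish}
The class of $\kappa_2\kappa_1^{-1}:S^{T_1}\to S^{T_2}$ in $\pi_8(G/O)$ is zero.
\end{lemma}
\begin{proof}
Embed $E$ fiberwise in $S^8\times\R^m$, with $m$ large and with normal bundle $\nu$. Let
\[
N=D(\nu),\qquad N_i=D(\nu|_{D_i}),\qquad\nu_i=s_i^*\nu .
\]
Then $N$ has trivial vertical tangent bundle. It is obtained from the disk bundle $N_i$ by attaching the bundle of handles $D(T_i)\times_{S^8}D(\nu_i)$. By lemma~\ref{lem:torsion}, for $m$ large there is a fiberwise diffeomorphism $\Phi:N_1\to N_2$. Pick an isometry $\beta:\nu_1\to\nu_2$. We will extend $\Phi$ over the handles by $\alpha\times\beta$.

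We must compare two fiberwise embeddings of $S(T_1)\times_{S^8}D(\nu_1)$ in $\partial N_2$: the first attaching map followed by $\Phi$, and $\alpha\times\beta$ followed by the second attaching map. The fibers of $\partial N_2$ are spheres of large dimension, so the restrictions to $S(T_1)$ are fiberwise isotopic by general position. By isotopy extension and uniqueness of tubular neighborhoods, we can adjust $\Phi$ so that the two embeddings differ by an orthogonal automorphism $\theta$ of the pullback of $\nu_1$ to $S(T_1)$. Composing $\beta$ with a reflection if needed, we can assume that $\theta$ preserves orientation.

Since $m$ is large, $\theta$ is determined up to homotopy by a class in $[S(T_1),SO]$. The space $S(T_1)$ is built from $S^7$ by attaching an $8$-cell with degree $\pm e$, and then a $15$-cell. As $\pi_7SO=\Z$, $\pi_8SO=\Z/2$ and $e$ is odd, the class of $\theta$ comes from $\pi_{15}SO=\Z$ on the top cell.

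Now $N$ is obtained from $N_2$ by attaching the handles, and also by attaching them with the twist $\theta$. The first description provides vertical framings of $N_2$ and of the handles which agree on the overlap. In the second description, the vertical tangent bundle is therefore obtained by gluing two trivial bundles by $\theta$. The Mayer--Vietoris map $H^{15}(S(T_1))\to H^{16}(N)$ is an isomorphism, because both pieces are homotopy equivalent to $S^8$. So a nonzero element of $\pi_{15}SO$ would give the vertical tangent bundle of $N$ a nonzero Pontryagin class $p_4$. That bundle is trivial, so $\theta$ is homotopic to the identity.

After a further isotopy, $\Phi$ thus extends by $\alpha\times\beta$ to a fiberwise diffeomorphism of $N$. Regarding the $\kappa_i$ as maps on $N$, we have $\kappa_2\Phi=\alpha\kappa_1$. So $\Phi$ induces the equivalence $\kappa_1\kappa_2^{-1}\alpha$ of $S^{T_1}$. Apply lemma~\ref{lem:monodromy}, and note that the linear map $\alpha$ contributes nothing in $G/O$.
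\end{proof}

\begin{theorem}\label{thm:bundle}
If a smooth bundle over $S^8$, with fiber a homotopy $8$-sphere $\Sigma$, has a section of odd self-intersection, then $\Sigma$ is diffeomorphic to $S^8$.
\end{theorem}
\begin{proof}
As $q$ ranges over $E$, the maps $\kappa_q\kappa_1^{-1}$ form a fiber homotopy equivalence $\pi^*S^{T_1}\to S^T$. Let $u\in[E,G/O]$ be its class. Then $s_1^*u=0$ by construction, and $s_2^*u=0$ by lemma~\ref{lem:vanish}. By \eqref{eq:sections}, $e\,u|_\Sigma=0$.

The restriction $u|_\Sigma$ is the class of $T\Sigma$ with its fiber homotopy trivialization by the maps $\kappa_q:\Sigma\to S^{T_q}$. For the round sphere this class is zero, since $\kappa_q$ is homotopic, continuously in $q$, to the map given by the linear splitting $\R^9=T_qS^8\oplus\R q$.

In general, take a homeomorphism $\Sigma\to S^8$. It identifies the tangent microbundles, and the class of this identification is the smoothing invariant $[\Sigma]\in\pi_8(\mathrm{Top}/O)=\Theta_8$ \cite{KSie}. The collapse maps depend only on the tangent microbundle, so the homeomorphism commutes with them. Therefore $u|_\Sigma$ is, up to sign, the image of $[\Sigma]$ under $\pi_8(\mathrm{Top}/O)\to\pi_8(G/O)$. This map is injective, because $\pi_9(G/\mathrm{Top})=0$. So $e[\Sigma]=0$ in $\Theta_8=\Z/2$, and $e$ is odd.
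\end{proof}
\begin{remark}
The parity hypothesis is needed. In the trivial bundle $S^8\times\Sigma$, the graph of a map of degree $d$ has self-intersection $2d$.
\end{remark}

\section{Straightening a line}
\begin{theorem}\label{thm:line}
Let $P$ be a smooth projective plane and $\lambda$ any of its lines. There is a diffeomorphism from $P$ to its model which takes $\bar\lambda$ to a classical line. In particular, all lines and pencils are diffeomorphic to the standard sphere.
\end{theorem}
\begin{proof}
For $n\le4$, lines are standard by lemma~\ref{lem:morse}. Suppose that $n=8$, and pick a point $p$ not on $\lambda$. The bundle $\operatorname{Bl}_pP\to\bar p$ has the section $\mu\mapsto(\mu\lambda,\mu)$. A neighborhood of this section is diffeomorphic to a neighborhood of $\bar\lambda$ in $P$, so the section has self-intersection $\pm1$. Pull back by a smooth homotopy equivalence $S^8\to\bar p$. By theorem~\ref{thm:bundle} the fibers, which are lines, are standard.

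Now identify $P$ with its model by theorem~\ref{thm:points}. If $n=4$ or $8$, then $\bar\lambda$ and a classical line are two smooth embeddings of the standard $S^n$, each generating $\pi_nP=\Z$. Parameterize them to be homotopic. Haefliger \cite{Haefliger} proved that homotopic embeddings of a closed simply connected $n$-manifold in a $2$-connected $2n$-manifold are smoothly isotopic when $n\ge4$. Extend the isotopy to $P$.

The case $n=2$ is theorem~\ref{thm:radon}. For $n=1$, any two one-sided simple closed curves in $\RP^2$ are isotopic.
\end{proof}

\section{Characteristic classes of the flag space}
In this section $n\ge2$. The inclusion of a pencil in $\Lambda$ is $(2n-1)$-connected. Comparing fibers over $P$, so is the inclusion $F\to P\times\Lambda$.

For $\lambda\ne\mu$, the submanifold $F$ meets $\bar\lambda\times\mu$ transversely in one point, and dually. So, once $F$ is oriented, its Poincar\'e dual is $x+y$ for generators $x\in H^n(P)$ and $y\in H^n(\Lambda)$. Here we orient $P$ and $\Lambda$ by the squares of generators. On $F$ we find
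\[
x^3=y^3=0,\qquad x^2y=xy^2=1 .
\]
By Poincar\'e duality, the cohomology of $F$ lies in degrees $0,n,2n,3n$. The classes $x,y$ form a basis of $H^n(F)$, the classes $x^2,y^2$ form a basis of $H^{2n}(F)$, and $xy=x^2+y^2$.

\begin{lemma}\label{lem:map}
There are homotopy equivalences $P\to P_\K$ and $\Lambda\to\Lambda_\K$ for which the induced map $f:F\to P_\K\times\Lambda_\K$ satisfies $f_*[F]=[F_\K]$, for a suitable orientation of $F$.
\end{lemma}
\begin{proof}
The complement of $F$ in $P\times\Lambda$ fibers over both $P$ and $\Lambda$ with contractible fibers, and $x+y$ vanishes on it. This gives a homotopy equivalence $\Lambda\simeq P$ matching $y$ with $-x$. The same holds in the model. Take any equivalence $P\simeq P_\K$, together with the composite $\Lambda\simeq P\simeq P_\K\simeq\Lambda_\K$. These pull the two generators of the model back to $\pm(x,y)$.
\end{proof}

\begin{lemma}\label{lem:framed}
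If $n=4$ or $8$, then $F$ is stably parallelizable.
\end{lemma}
\begin{proof}
Let $V$ be the vertical tangent bundle of $\pi_P$, and let $L$ be the total Hirzebruch class. The fibers have no middle cohomology, so the signature theorem for families \cite{Atiyah} gives $\pi_{P*}L(V)=0$. By the Gysin sequence, $L(V)$ is pulled back from $P$, and therefore so is $L(TF)$. Dually, $L(TF)$ is pulled back from $\Lambda$. In positive degrees these two images meet only in zero. So the rational Pontryagin classes of $F$ vanish.

Up to homotopy, $F$ has cells only in dimensions divisible by $4$. So $\widetilde{KO}(F)$ is torsion free, and is detected by rational Pontryagin classes.
\end{proof}

\section{Surgery on the flag space}
As Kramer \& Stolz did for the point space, we use Kreck's modified surgery. We need only its framed case.
\begin{theorem}[Kreck \cite{Kreck}; see \cite{KS}, section 2]\label{thm:kreck}
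Let $M$ and $M'$ be closed simply connected stably framed $2m$-manifolds, $m\ge3$, with $(m+1)$-connected maps to a space $Y$. If they have the same class in $\Omega^{\mathrm{fr}}_{2m}(Y)$, then they are diffeomorphic.
\end{theorem}

\begin{theorem}\label{thm:flag}
The flag space of a smooth projective plane of dimension $2$, $4$ or $8$ is diffeomorphic to that of its model. The flag space of a smooth projective plane of dimension $16$ is homeomorphic to that of its model, $\mathrm{F}_4/\mathrm{Spin}(8)$, and at most eight diffeomorphism types occur.
\end{theorem}
\begin{proof}
If $n=1$, the map $(p,\lambda)\mapsto T_p\bar\lambda$ injects each circle $\bar p$ into the circle $\mathbb{P}(T_pP)$. It is therefore a homeomorphism $F\to\mathbb{P}(T\RP^2)$, and homeomorphic $3$-manifolds are diffeomorphic.

If $n=2$, then $F=S(\xi)$ for an oriented bundle $\xi$ of rank $3$ on $P$, because $\Diff(S^2)\simeq O(3)$. The vertical Euler class is $\pm(2y+kx)$ for some $k$. Its square $(4+4k)y^2+(4k+k^2)x^2$ is the pullback of $p_1(\xi)$. So $k=-1$, $p_1(\xi)=-3x^2$ and $w_2(\xi)\ne0$. These classes determine $\xi$ \cite{DW}.

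Let $n=4$ or $8$, and let $Y=P_\K\times\Lambda_\K$. Both $F$ and $F_\K$ have stable framings and $(2n-1)$-connected maps to $Y$. Since $2n-1\ge3n/2+1$, theorem~\ref{thm:kreck} applies. We compare their classes in
\[
\Omega^{\mathrm{fr}}_{3n}(Y)=\pi^s_{3n}\oplus\pi^s_{3n}(P_\K)\oplus\pi^s_{3n}(\Lambda_\K)\oplus\pi^s_{3n}(P_\K\wedge\Lambda_\K),
\]
where the stable homotopy groups of spaces are reduced. Recall from Toda \cite{Toda} that $\pi_4^s=\pi_{12}^s=0$, that $\pi_{16}S^8\to\pi_8^s$ is onto, and that $\pi_8^s$ is generated by the image of $J$ together with a class $\varepsilon$ coming from $\pi_{12}S^4$.

\emph{The second and third components.} Collapsing $P_\K$ to its top cell takes the second component to the framed bordism class of a pencil, in $\pi_n^s$. For $n=4$ this is zero. For $n=8$ the pencil is a standard sphere by theorem~\ref{thm:line}, so one of its two stable framings bounds. The generator of $\pi_8SO=\Z/2$ extends over $\Lambda$, because the obstruction has finite order and lies in $\pi_{15}SO=\Z$. Changing the framing of $F$ by the pullback of this extension changes the framing on the fibers of $\pi_P$, but not on those of $\pi_\Lambda$. The dual statement also holds. So we can frame $F$, and likewise $F_\K$, so that the second and third components come from $\pi_{2n}^s$ on the bottom cells.

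\emph{The fourth component.} The space $P_\K\wedge\Lambda_\K$ has cells of dimensions $2n,3n,3n,4n$. By lemma~\ref{lem:map}, the difference of the two fourth components vanishes in homology. So it comes from an element $a\in\pi_n^s$ on the bottom cell. For $n=4$ it is zero.

For $n=8$, lift $a$ to $\pi_{16}S^8$. Compose the first coordinate of $f$ with the homotopy equivalence
\[
P_\K\to P_\K\vee S^{16}\xrightarrow{1\vee a}P_\K .
\]
Stably, this map is the identity plus the collapse to $S^{16}$ followed by $a$. Since $x^2y=1$ on $F$, it changes the fourth component by $a$ on the bottom cell, and $2a=0$. It leaves the second component alone, since that component collapses to zero. So we can make the fourth components agree.

\emph{The remaining difference.} The two classes now differ by an element of $\pi_{3n}^s$ and by elements $b,b'\in\pi_{2n}^s$ on the bottom cells of $P_\K$ and $\Lambda_\K$. In dimensions divisible by $4$, every framed bordism class contains a homotopy sphere \cite{KM}. Let $\Sigma_b$ represent $b$. A fiber $S^n$ of $F_\K\to\Lambda_\K$ maps to the bottom cell of $P_\K$, and has a tubular neighborhood $S^n\times D^{2n}$. Replace that neighborhood by
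\[
S^n\times\left(\Sigma_b\setminus\operatorname{int}D^{2n}\right).
\]
The result is framed bordant over $Y$ to the disjoint union of $F_\K$ and $S^n\times\Sigma_b$, through the product of $S^n$ with a $1$-handle. So this operation adds $b$ to the second component, and leaves the third and fourth alone. Do the same for $b'$ along a disjoint fiber of $F_\K\to P_\K$. Finally, correct the first component by connected sum with a framed homotopy $3n$-sphere.

By the Alexander trick, none of these operations changes the homeomorphism type of $F_\K$, or the connectivity of its map to $Y$. By theorem~\ref{thm:kreck}, the outcome is diffeomorphic to $F$. For $n=8$ there are at most eight outcomes, since $\Theta_{16}=\Theta_{24}=\Z/2$.

For $n=4$ we have one more move. Altering $f$ on a disk by $\varepsilon\in\pi_{12}S^4$, mapped to the bottom cell of either factor of $Y$, adds $\varepsilon$ to $b$ or to $b'$ and changes nothing else. So we can assume that $b$ and $b'$ lie in the image of $J$, and represent them by standard spheres. The two replacements then preserve the diffeomorphism type. No connected sum is needed, because $\pi_{12}^s=0$. So $F$ is diffeomorphic to $F_\K$.
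\end{proof}
\begin{remark}\label{rem:flag}
We do not know whether an exotic smooth structure on $\mathrm{F}_4/\mathrm{Spin}(8)$ occurs as a flag space. For $n=4$ and $8$ we also do not know whether $F\to P$ is isomorphic to the classical bundle.
\end{remark}

\section{Limits of surfaces in 4-dimensional planes}
From here on $n=2$. By theorem~\ref{thm:radon}, we can take $P=\CP^2$, with all lines symplectic for the Fubini--Study form $\omega$. Orient the lines by $\omega$, so that they intersect positively. Use the Fubini--Study metric to identify oriented $2$-planes with unit simple bivectors. Let $E_0$ be the compact set of oriented tangent planes to lines. For $\xi,\xi'\in E_0$ at the same point,
\begin{equation}\label{eq:positive}
\xi\wedge\xi'>0\quad\text{unless }\xi=\xi' .
\end{equation}
If the plane is irregular, tangency to $E_0$ need not be an elliptic equation. In place of elliptic estimates we use integral currents, for which our reference is Federer \cite{Federer}. The first step below is the usual rigidity argument for Young measures from compensated compactness. The second adapts McKay's Crofton formula \cite{McKay}.

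\begin{lemma}\label{lem:limit}
Let $C_j\subset P$ be closed oriented embedded surfaces, each homologous to a line. Suppose that the distance from their tangent planes to $E_0$ tends to zero uniformly. Then a subsequence converges to a line in the Hausdorff metric.
\end{lemma}
\begin{proof}
For some $c>0$ and all large $j$, we have $\omega\ge c$ on the tangent planes of $C_j$. So the areas are bounded. By the Federer--Fleming compactness theorem, a subsequence converges to an integral cycle $Z$ homologous to a line. We can also assume that the area measures, lifted to the Grassmann bundle, converge to a measure supported on $E_0$. Disintegrate it into a measure $m$ on $P$ and probability measures $\mu_p$ on the fibers.

Then $Z=b\,m$, where $b(p)=\int\xi\,d\mu_p(\xi)$. Since $\omega(b)\ge c$, the measure $m$ has the same null sets as the mass measure of $Z$. As $Z$ is rectifiable, $b(p)$ is simple almost everywhere, so
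\[
0=b\wedge b=\iint\xi\wedge\xi'\,d\mu_p(\xi)\,d\mu_p(\xi').
\]
By \eqref{eq:positive}, $\mu_p$ is a point mass. Therefore $Z$ is integration over a rectifiable set $C$, with positive integer multiplicity $\theta$, whose oriented tangent plane at each $p$ is that of a line $\lambda(p)$. Here we have discarded a null set, and we can take $C$ to be a countable union of compact subsets of $C^1$ surfaces.

\emph{Almost every line meets $C$ exactly once.} For a line $\mu$, the map $\pi_\Lambda:\pi_P^{-1}(\bar\mu)\to\Lambda$ is the projection of the blowup of $\Lambda$ at $\mu$. Orient the pencils and $\Lambda$ so that it has degree one. Its Jacobian is then nonnegative. The Jacobian of $\pi_\Lambda$ on $\pi_P^{-1}(C)$ over $p$ depends only on the oriented tangent plane of $C$ at $p$. So it equals the Jacobian for $\mu=\lambda(p)$, and is also nonnegative. For any $4$-form $\eta$ on $\Lambda$, the form $\check\eta$ is closed, and the area formula gives
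\[
\int_\Lambda\eta=\int_{\bar\mu}\check\eta=Z(\check\eta)=\int_\Lambda\Big(\sum_{p\in C\cap\bar\lambda}\theta(p)\Big)\eta .
\]
Since $\eta$ is arbitrary, the sum equals $1$ for almost every $\lambda$.

\emph{The set $C$ lies in a line.} By the last step, the joining map on pairs of distinct points of $C$ has image of measure zero. By the area formula, its Jacobian vanishes almost everywhere. But if $pq$ differs from both $\lambda(p)$ and $\lambda(q)$, the Jacobian at $(p,q)$ is nonzero. Indeed, joining is then a local diffeomorphism on the product of those two lines, with inverse $\mu\mapsto(\mu\lambda(p),\mu\lambda(q))$. So for almost every pair $(p,q)\in C\times C$,
\begin{equation}\label{eq:either}
q\text{ lies on }\lambda(p)\quad\text{or}\quad p\text{ lies on }\lambda(q).
\end{equation}
By Fubini's theorem, some line $\lambda_0$ meets $C$ in a set $C'$ of positive measure. At almost every $p\in C'$ we have $\lambda(p)=\lambda_0$. For a fixed $q\in C\setminus C'$, at most one such $p$ satisfies \eqref{eq:either}. So $C\setminus C'$ has measure zero. By the constancy theorem, $Z$ is integration over $\bar\lambda_0$. The support of $m$ is therefore $\bar\lambda_0$.

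\emph{Hausdorff convergence.} Every point of the support of $m$ is a limit of points of the $C_j$. Conversely, suppose that points $p_j\in C_j$ converge to $p$ along a subsequence. Let $A(\rho)$ be the area of $C_j$ inside the ball of small radius $\rho$ about $p_j$. For almost every $\rho$, the boundary of this piece consists of loops of total length at most $A'(\rho)$. Fill each loop by a cone in a coordinate ball, on which $\omega$ is exact. Stokes's theorem gives $cA\le K(A')^2$, with $K$ independent of $j$. So $A(\rho)\ge c\rho^2/(4K)$, and $p$ lies in the support of $m$.
\end{proof}

\section{Deforming irregular 4-dimensional planes}
Following Gluck \& Warner \cite{GW}, write each oriented $2$-plane as $\xi=(\sigma_++\sigma_-)/\sqrt2$, where $\sigma_+$ and $\sigma_-$ lie in the unit sphere bundles $S^+$ and $S^-$ of self-dual and anti-self-dual bivectors. The form $\omega$ is positive on $\xi$ just when $\sigma_+$ lies in the open hemisphere about the K\"ahler bivector $o$.

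A \emph{tame elliptic structure} is the graph of a smooth bundle map $S^-\to S^+$, with values in that hemisphere, whose derivative along the fibers has norm less than $1$. The constant map $o$ gives the tangent planes of complex lines.

\begin{theorem}[Gromov \cite{Gromov}, Sikorav \cite{Sikorav}, McKay \cite{McKay}]\label{thm:elliptic}
The embedded spheres of degree one tangent to a tame elliptic structure on $\CP^2$ are the lines of a regular smooth projective plane. A smooth family of such structures gives a smooth family of planes.
\end{theorem}

\begin{theorem}\label{thm:deform}
Let $(P,\Lambda,F)$ be any smooth projective plane of dimension $4$. There are smooth projective planes $(P,\Lambda_t,F_t)$, $0\le t\le1$, on the same manifold $P$, so that
\begin{enumerate}
\item the plane at $t=0$ is the given one, and the plane at $t=1$ is isomorphic to $\CP^2$
\item for $t>0$ the planes are regular and form a smooth family
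\item the line of $\Lambda_t$ through distinct points $p,q$ depends continuously on $(t,p,q)$ in the Hausdorff metric, including at $t=0$
\item all lines of all of the planes are symplectic for one symplectic form on $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
For distinct planes of $E_0$ at one point, \eqref{eq:positive} says that
\[
|\sigma_+-\sigma_+'|<|\sigma_--\sigma_-'| .
\]
So $\sigma_-$ injects each pencil into the $2$-sphere $S^-_p$, and is onto by invariance of domain. As McKay observed, $E_0$ is therefore the graph of a continuous bundle map $a:S^-\to S^+$ which is $1$-Lipschitz on the fibers. By compactness, its values lie in the interior of a cap of radius $r<\pi/2$ about $o$.

Regard $a$ as a map to the vector bundle of self-dual bivectors. In local isometric trivializations, mollify it at scale $\delta$ by averaging over small translations of the base and small rotations of the fiber of $S^-$. Patch by a partition of unity on $P$. The result is smooth, depends smoothly on $\delta>0$, is still $1$-Lipschitz on fibers, and tends uniformly to $a$ as $\delta\to0$. Dividing by its length, we get smooth maps $a^\delta:S^-\to S^+$. For small $\delta$ they take values in the cap, and their fiber derivatives have norm at most $1+o(1)$.

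Let $h_t$ contract the cap toward $o$, by the factor $1-t$ in geodesic polar coordinates. Its derivative has norm at most $\sin((1-t)r)/\sin r$, which is less than $1$ for $t>0$. Choose a smooth positive function $\delta(t)$ on $(0,1]$, small enough and tending to zero with $t$. Then the graphs $E_t$ of the maps $h_t\circ a^{\delta(t)}$ form a smooth family of tame elliptic structures. They converge uniformly to $E_0$ as $t\to0$, and $E_1$ is the standard structure.

For $t>0$, let $\Lambda_t$ be the set of lines given by theorem~\ref{thm:elliptic}, and let $\Lambda_0=\Lambda$. Only continuity at $t=0$ remains. Suppose that $(t_j,p_j,q_j)\to(0,p,q)$ with $p\ne q$, and let $C_j$ be the line of $\Lambda_{t_j}$ through $p_j$ and $q_j$. By lemma~\ref{lem:limit}, every subsequence of the $C_j$ has a further subsequence converging to a line of $\Lambda$. That line contains $p$ and $q$, so it is $pq$. Therefore the whole sequence converges to $pq$.
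\end{proof}
\begin{remark}\label{rem:deform}
McKay \cite{McKay} conjectured that every $C^k$ projective plane is a $C^k$ limit of regular ones. Theorem~\ref{thm:deform} shows that every smooth $4$-dimensional plane is a limit of regular ones in the sense of Hausdorff convergence of lines. We do not obtain convergence of derivatives, so we do not know whether the deformation can be made smooth at $t=0$. We prove no deformation result in dimensions $8$ and $16$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Atiyah} M. F. Atiyah, \emph{The signature of fibre-bundles}, Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 73--84.
\bibitem{BM} A. J. Blumberg and M. A. Mandell, \emph{The homotopy groups of the algebraic $K$-theory of the sphere spectrum}, Geom. Topol. \textbf{23} (2019), 101--134.
\bibitem{BI} R. B\"odi and S. Immervoll, \emph{Implicit characterizations of smooth incidence geometries}, Geom. Dedicata \textbf{83} (2000), 63--76.
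\bibitem{Cerf} J. Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.
\bibitem{DW} A. Dold and H. Whitney, \emph{Classification of oriented sphere bundles over a $4$-complex}, Ann. of Math. \textbf{69} (1959), 667--677.
\bibitem{DWW} W. Dwyer, M. Weiss and B. Williams, \emph{A parametrized index theorem for the algebraic $K$-theory Euler class}, Acta Math. \textbf{190} (2003), 1--104.
\bibitem{Federer} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem{GW} H. Gluck and F. Warner, \emph{Great circle fibrations of the three-sphere}, Duke Math. J. \textbf{50} (1983), 107--132.
\bibitem{Gromov} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.
\bibitem{Haefliger} A. Haefliger, \emph{Plongements diff\'erentiables de vari\'et\'es dans vari\'et\'es}, Comment. Math. Helv. \textbf{36} (1961), 47--82.
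\bibitem{Hatcher} A. Hatcher, \emph{Concordance spaces, higher simple-homotopy theory, and applications}, Proc. Sympos. Pure Math. 32, part 1, Amer. Math. Soc., 1978, 3--21.
\bibitem{Hsu} Y.-W. Hsu, \emph{Curve shortening flow and smooth projective planes}, arXiv:1308.3537.
\bibitem{Igusa} K. Igusa, \emph{Axioms for higher torsion invariants of smooth bundles}, J. Topol. \textbf{1} (2008), 159--186.
\bibitem{KM} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres. I}, Ann. of Math. \textbf{77} (1963), 504--537.
\bibitem{KSie} R. Kirby and L. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, Princeton, 1977.
\bibitem{Kramer} L. Kramer, \emph{The topology of smooth projective planes}, Arch. Math. \textbf{63} (1994), 85--91.
\bibitem{KS} L. Kramer and S. Stolz, \emph{A diffeomorphism classification of manifolds which are like projective planes}, J. Differential Geom. \textbf{77} (2007), 177--188.
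\bibitem{Kreck} M. Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999), 707--754.
\bibitem{McDuff} D. McDuff, \emph{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712.
\bibitem{McKay} B. McKay, \emph{Smooth projective planes}, Geom. Dedicata \textbf{116} (2005), 157--202; corrected version arXiv:math/0412500.
\bibitem{Rognes2} J. Rognes, \emph{Two-primary algebraic $K$-theory of pointed spaces}, Topology \textbf{41} (2002), 873--926.
\bibitem{Rognesp} J. Rognes, \emph{The smooth Whitehead spectrum of a point at odd regular primes}, Geom. Topol. \textbf{7} (2003), 155--184.
\bibitem{CPP} H. Salzmann, D. Betten, T. Grundh\"ofer, H. H\"ahl, R. L\"owen and M. Stroppel, \emph{Compact projective planes}, de Gruyter, 1995.
\bibitem{Sikorav} J.-C. Sikorav, \emph{Dual elliptic structures on $\CP^2$}, arXiv:math/0008234.
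\bibitem{Toda} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies 49, Princeton, 1962.
\bibitem{Waldhausen} F. Waldhausen, \emph{Algebraic $K$-theory of spaces, a manifold approach}, Current trends in algebraic topology, part 1, CMS Conf. Proc. 2, Amer. Math. Soc., 1982, 141--184.
\bibitem{WJR} F. Waldhausen, B. Jahren and J. Rognes, \emph{Spaces of PL manifolds and categories of simple maps}, Ann. of Math. Studies 186, Princeton, 2013.
\bibitem{Weiss} M. Weiss, \emph{Sph\`eres exotiques et l'espace de Whitehead}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{303} (1986), 885--888.
\end{thebibliography}
\end{document}
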